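\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\dd}{\,{\rm d}}

\title{\textbf{Polytopes from Moments of Bounded Order}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The known solutions of the inverse moment problem for polytopes use moments whose order
grows with the total number of vertices or facets, and hence with the dimension.
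We remove this dependence. Among $d$-polytopes with at most $d+k$ vertices, or with
at most $d+k$ facets, the order needed for uniqueness is $\Theta(k)$, for every $d \geq 2$.
More generally, order $\Theta(w)$ is necessary and sufficient for polytopes that have,
in some unknown coordinate system, at most $w$ inequalities per variable.
For fixed $k$ or $w$, all these polytopes can be reconstructed in polynomial time.
No genericity is assumed. A bound independent of $d$ also holds for mixtures of simplices and
parallelepipeds. Finally, the moment ring of a simplicial polytope is Noetherian only
for the simplex. This disproves a conjecture of Kohn, Shapiro and Sturmfels.
\end{abstract}

\section{Introduction}

Recovering a shape from finitely many of its moments is a classical inverse problem, with
roots in potential theory and applications in tomography and statistics \cite{MVKW, KS}.
Polytopes are a natural test case, since they have finitely many parameters and
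their moments are given by explicit formulas.

Throughout this paper, a {\em $d$-polytope} is a convex polytope $P \subset \RR^d$ with
non-empty interior, and $d \geq 2$. We write $\mu_P$ for the uniform probability
distribution on $P$. Its {\em moments} are
$$ m_I(P) \,\,=\,\, \int_{\RR^d} x^I \dd\mu_P \qquad \text{for } I \in \NN^d, $$
and $|I| = i_1 + \cdots + i_d$ is the {\em order} of $m_I$. We ask up to which order $r$
the moments must be known in order to determine $P$. There are $\binom{d+r}{r}$ moments of order $\leq r$.
Thus the input has size polynomial in $d$ precisely when $r$ stays bounded.

Gravin, Lasserre, Pasechnik and Robins \cite{GLPR} reconstruct a polytope with $n$ vertices
by Prony's method, applied to moments of order up to $2n-d-1$ along several axes.
Kohn, Shapiro and Sturmfels \cite{KSS} introduced the moment varieties of polytopes and
found the Hankel ideals behind that algorithm. They also point to the dependencies among
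different axes as the key to better recovery methods; see \cite{Sha} for recent work in this direction.
For a polytope with $n$ facets, the method of Lasserre and Putinar \cite{LP} uses order $2n$,
and a criterion of Kousholt and Schulte \cite{KS} gives order $n$ among subsets of a suitable container.
All these bounds are at least $d+1$. Bounded order is known to suffice for two special shapes,
through independent component analysis: order three for simplices \cite{AGR} and order four for
parallelepipeds \cite{FJK}. It is asked in \cite[Section 9]{AGR} whether other polytopes can be treated as well.

We show that the relevant parameter is neither the dimension nor the size of the polytope.
Call a $d$-polytope {\em $w$-sparse} if $\RR^d$ has a basis each of whose vectors is parallel to all
but at most $w$ facets. Equivalently, after a linear change of coordinates,
$P = \{x : Ax \leq b\}$ where each column of $A$ has at most $w$ nonzero entries.
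Since $P$ is bounded, we always have $w \geq 2$.

\begin{example}[$w=4$] \rm \label{ex:birkhoff}
The Birkhoff polytope of doubly stochastic $N \times N$ matrices, $N \geq 3$, has dimension $(N-1)^2$.
It has $N!$ vertices and $N^2$ facets. Take the entries of the upper left $(N{-}1) \times (N{-}1)$
block as coordinates. Changing one coordinate changes four entries of the matrix, so
this polytope and all its affine images are $4$-sparse. The methods of \cite{GLPR} and \cite{LP} need
order about $2 \cdot N!$ and $2N^2$ respectively. By the next theorem, order $13$ distinguishes it from
every other $4$-sparse polytope, for all $N$.
\end{example}

Here is our main result. In part (a), the two polytopes may be sparse in different bases.

\begin{theorem} \label{thm:main}
Two $d$-polytopes coincide in each of the following cases:
\begin{itemize}
\item[(a)] both are $w$-sparse, and their moments agree up to order $4w-3$;
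\item[(b)] both have at most $d+k$ facets, and their moments agree up to order $4k+1$;
\item[(c)] both have at most $d+k$ vertices, and their moments agree up to order $3k$.
\end{itemize}
All three bounds are optimal up to a factor of at most four. Namely, for all $d \geq 2$ and $k \geq 1$ there are
infinitely many $(k{+}1)$-sparse $d$-polytopes, each with $d+k$ facets and $d+k$ vertices,
whose moments agree up to order $k+1$.
\end{theorem}

Uniqueness is accompanied by algorithms. They take exact moments as input, together with $w$ or $k$.
Neither the combinatorial type nor the sparse basis is given.

\begin{theorem} \label{thm:recovery}
The facets of a $w$-sparse $d$-polytope can be computed from its moments of order $\leq 2w^2+2w-5$
with $d^{O(w^2)}$ arithmetic operations. The vertices of a $d$-polytope with at most $d+k$ vertices can be
computed from its moments of order $\leq 8k$ with $d^{O(k)}$ arithmetic operations.
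In addition, each algorithm picks one random vector, and it finds the real roots of one univariate
polynomial, of degree $O(dw)$ or $O(dk)$ respectively. It succeeds with probability one.
\end{theorem}

This paper is organized as follows. Section~\ref{sec2} treats facets. It contains parts (a) and (b)
of Theorem~\ref{thm:main} and the lower bound. Section~\ref{sec3} treats vertices, by means of
the adjoint and a positivity property of Schur polynomials. Theorem~\ref{thm:recovery} is
proved in Section~\ref{sec4}.

In Section~\ref{sec5} we leave the convex setting. Theorem~\ref{thm:step} states that a nonzero linear
combination of the indicator functions of $s$ products of simplices has a nonzero moment of order less than $s^4$.
This gives identifiability, at an order independent of $d$, for mixtures and for non-convex polyhedra.
Section~\ref{sec6} returns to the moment varieties of \cite{KSS}. For a simplicial type with $d+k$ vertices,
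all moments are rational functions in those of order $\leq 8k$. However, unless $k=1$, they are not polynomials in
any finite set of moments (Theorem~\ref{thm:ring}). Section~\ref{sec7} lists what remains open.

\section{Facets}
\label{sec2}

For a facet $G$ of a polytope $P$, let $\ell_G$ be the affine function with unit gradient that
vanishes on $G$ and is nonnegative on $P$. We write $\partial_e$ for the derivative along $e \in \RR^d$.
Thus $\partial_e \ell_G$ is a constant, and it is zero if and only if $e$ is parallel to $G$.
For a polynomial vector field $\theta = (\theta_1,\ldots,\theta_d)$ we set
$\theta(f) = \sum_i \theta_i \,\partial_i f$. The divergence theorem says that
\begin{equation} \label{eq:stokes}
\int_P {\rm div}(\theta) \dd x \,=\, - \sum_G \int_G \theta(\ell_G),
\qquad \text{in particular} \quad
\int_P \partial_e \Phi \dd x \,=\, - \sum_G (\partial_e \ell_G) \int_G \Phi .
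\end{equation}
Integrals over facets are taken with respect to surface measure.
The use of (\ref{eq:stokes}) in moment problems is well established \cite{LP, BJL}.
There one takes test functions that vanish on the entire boundary, so their degree is at least the number of facets.
We instead use one derivative for each of the two polytopes. Each derivative removes almost all facets of its
polytope, and the two derivatives commute.

\begin{theorem} \label{thm:sparse}
Let $P$ be $w$-sparse and let $Q$ be $w'$-sparse. If their moments agree up to order $2w+2w'-3$
then $P = Q$.
\end{theorem}

\begin{proof}
Fix a facet $G$ of $Q$ and put $\ell = \ell_G$. The sparse basis of $P$ contains a vector $e$ with
$\partial_e \ell \neq 0$, and the sparse basis of $Q$ contains a vector $e'$ with $\partial_{e'} \ell \neq 0$.
Let $U$ be the product of the affine functions of those facets of $P$ that are not parallel to $e$.
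Let $V$ be the corresponding product for the facets of $Q$, other than $G$, that are not parallel to $e'$.
Then $\deg U \leq w$ and $\deg V \leq w'-1$. Hence the polynomial
$$ f \,\,=\,\, \partial_e \partial_{e'} \Psi, \qquad \text{where} \quad \Psi \,=\, \ell \, U^2 V^2, $$
has degree at most $2w+2w'-3$.

We apply (\ref{eq:stokes}) to $P$, with the direction $e$ and the function $\partial_{e'} \Psi$.
That function is divisible by $U$, so all boundary terms vanish, and $\int_P f \dd x = 0$.
Next we apply (\ref{eq:stokes}) to $Q$, with the direction $e'$ and the function $\partial_e \Psi$.
This is divisible by $V$, and it equals $(\partial_e \ell)\, U^2V^2$ on $G$. Only one boundary term survives:
$$ \int_Q f \dd x \,\,=\,\, - (\partial_e \ell)(\partial_{e'} \ell) \int_G U^2 V^2 . $$
By hypothesis, the left-hand side is zero. Since $V$ is positive on the relative interior of $G$, we find
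that $U$ vanishes on $G$. Therefore $\{\ell = 0\}$ is a facet hyperplane of $P$.

The two polytopes have the same centroid, which is interior to both. So they lie on the same side of $\{\ell = 0\}$.
As $G$ was arbitrary, we obtain $P \subseteq Q$. By symmetry, $P = Q$.
\end{proof}

This proves Theorem~\ref{thm:main}~(a). Part (b) follows, because a $d$-polytope with at most $d+k$ facets is
$(k+1)$-sparse. Indeed, take as coordinates the functions $\ell_G$ of $d$ facets with linearly independent normals.
Each coordinate then occurs in its own inequality and in at most $k$ others.

\begin{example} \rm
Many polytopes in combinatorial optimization are sparse. Products of simplices are $2$-sparse.
The fractional matching polytope of any graph, defined by $x_e \geq 0$ and $\sum_{e \ni v} x_e \leq 1$, is $3$-sparse.
Hypersimplices and transportation polytopes are $4$-sparse. The order polytope of a poset whose Hasse diagram has
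maximal degree $\delta$ is $(\delta+2)$-sparse.
\end{example}

We now prove the last assertion of Theorem~\ref{thm:main}. Compare this with Kousholt's theorem \cite{Kou}
on the moments of the surface area measure, where $k+2$ is the exact order.

\begin{proposition} \label{prop:lower}
Let $B$ be a regular $(k{+}2)$-gon centered at the origin of $\RR^2$. The $(d{-}2)$-fold pyramids over
the rotations of $B$ all have the same moments up to order $k+1$.
\end{proposition}

\begin{proof}
A polynomial of degree $\leq k+1$ in the plane is a linear combination of monomials $z^a \bar z^b$
with $|a-b| < k+2$. By symmetry, such a monomial integrates to zero over $B$ unless $a=b$. If $a=b$ then
it is invariant under rotations. This settles the case $d=2$.
The pyramid over a $c$-polytope $C$ is $\{ ((1-y)x,y) : x \in C, \,0 \leq y \leq 1\}$. Its moment with index
$(I,j)$ equals $\,m_I(C) \cdot (c+1) \int_0^1 (1-y)^{|I|+c} y^j \dd y$. So the claim follows by induction on $d$.
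\end{proof}

Taking a pyramid adds one vertex and one facet. Hence these polytopes have $d+k$ of each, and
in particular they are $(k+1)$-sparse.

\section{Vertices}
\label{sec3}

A polytope with few vertices can have many facets, so we need a different argument.
Let $P$ be a $d$-polytope with vertices $x_1,\ldots,x_n$. In what follows, $t = (t_1,\ldots,t_d)$ are
unknowns, and we set $\ell_y = 1 - y \cdot t$ for a point $y$. We abbreviate $\ell_i = \ell_{x_i}$.
We use the normalized moment generating function
$$ F_P(t) \,\,=\,\, \sum_{I \in \NN^d} \frac{(|I|+d)!}{I! \, d!} \, m_I(P) \, t^I . $$
For a simplex, this series equals $1/(\ell_1 \cdots \ell_{d+1})$; see \cite[Theorem 10]{BBDKV} or \cite[Corollary 3]{GPSS}.
Summing over a triangulation $\Sigma$ of $P$ without new vertices, as in \cite[Section 2]{KSS}, gives
\begin{equation} \label{eq:adjoint}
F_P \,\,=\,\, \sum_{\sigma \in \Sigma} \frac{\vol(\sigma)}{\vol(P)} \prod_{i \in \sigma} \frac{1}{\ell_i}
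\,\,=\,\, \frac{{\rm Ad}_P}{\ell_1 \ell_2 \cdots \ell_n}.
\end{equation}
The numerator is Warren's {\em adjoint} \cite{War}. It has degree at most $n-d-1$ and constant term $1$.
For $\xi \in \RR^d$, the coefficient of $\tau^j$ in $F_P(\tau \xi)$ is
$\binom{d+j}{d} \int (\xi \cdot x)^j \dd\mu_P$.

Write $h_j(y)$ for the complete symmetric polynomial of degree $j$ in $y = (y_1,\ldots,y_n)$, with $h_j = 0$ for $j<0$.
The case $b=1$ of the next lemma is Hunter's theorem \cite{Hun}. The proof is a standard character computation.

\begin{lemma} \label{lem:schur}
Let $a$ be a positive even integer, and let $y \in \RR^n$ have at least $b$ nonzero entries. Then
the $b \times b$ Toeplitz matrix $\bigl(h_{a+i-j}(y)\bigr)_{0 \leq i,j < b}$ has positive determinant.
\end{lemma}

\begin{proof}
By the Jacobi--Trudi identity, the determinant is the Schur polynomial $s_\lambda(y)$ for the partition
$\lambda = (a,\ldots,a)$ with $b$ parts. This is the trace of $Y = {\rm diag}(y)$ in the irreducible polynomial
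representation $\pi$ of ${\rm GL}_n$ generated by $v = (e_1 \wedge \cdots \wedge e_b)^{\otimes a}$.
We have $\langle \pi(g) v, v \rangle = \Delta(g)^a$, where $\Delta$ is the upper left $b \times b$ minor.
By Schur's lemma, the average of $\pi(g^* Y g)$ over the unitary group is a scalar matrix. Comparing traces, we get
$$ \frac{s_\lambda(y)}{\dim \pi} \,\,=\,\, \int_{{\rm U}(n)} \Delta(g^* Y g)^a \dd g. $$
The minor is real since $g^*Yg$ is Hermitian. It is nonzero for a suitable permutation matrix $g$.
As $a$ is even, the integral is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(c)]
Let $P$ and $Q$ be the two polytopes, and fix a facet of $P$. After translating both polytopes, we may assume that
this facet is given by the inequality $\xi \cdot x \geq 0$. At least $d$ vertices of $P$ lie on the facet, so at most $k$ do not.
Let $y_1,\ldots,y_n$ be the values of $\xi \cdot x$ at the vertices of $Q$. By (\ref{eq:adjoint}),
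$$ F_P(\tau \xi) \,=\, \frac{A(\tau)}{D(\tau)} \qquad \text{and} \qquad
F_Q(\tau \xi) \,=\, \frac{B(\tau)}{\prod_i (1-y_i \tau)} \,=\, B(\tau) \sum_{j \geq 0} h_j(y) \tau^j, $$
where $A,B,D$ have constant term $1$, with $\deg A, \deg B \leq k-1$ and $\deg D \leq k$.
The two series agree modulo $\tau^{3k+1}$. Writing $BD = \sum_{j=0}^{2k-1} c_j \tau^j$, we conclude that
$$ \sum_{j=0}^{2k-1} c_j \, h_{l-j}(y) \,\,=\,\, 0 \qquad \text{for } \, l = k, k+1, \ldots, 3k. $$
Let $a$ be the even number in $\{k,k+1\}$. The equations for $l = a,\ldots,a+2k-1$ say that the nonzero
vector $(c_j)$ is in the kernel of the matrix in Lemma~\ref{lem:schur}, with $b=2k$.
Hence at most $2k-1$ of the numbers $y_i$ are nonzero.

The polynomial $\,A \prod_i (1-y_i\tau) - BD\,$ thus has degree at most $3k-2$. It is divisible by $\tau^{3k+1}$,
so it is zero. This means that $\xi \cdot x$ has the same moments of all orders under $\mu_P$ and $\mu_Q$.
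Both distributions have compact support, so they are equal. In particular, $\xi \cdot x \geq 0$ holds on $Q$.
The facet was arbitrary, so $Q \subseteq P$. By symmetry, $P=Q$.
\end{proof}

\begin{example}[$k=1$] \rm
For simplices, the determinant in this proof is $h_2^2 - h_1 h_3$. It is a nonnegative quartic in $\xi$,
computed from moments of order $\leq 3$, and it vanishes when all vertices but one lie on $\xi^\perp$.
Here the bound $3k = 3$ is attained, by Proposition~\ref{prop:lower}.
\end{example}

\section{Recovery Algorithms}
\label{sec4}

Both algorithms compute the kernel of a matrix whose entries are linear in the moments. That matrix takes
the place of the Hankel matrix in Prony's method. Its kernel consists of vector fields of low degree.
The main point is to show that the truncation creates no spurious kernel elements.

We begin with facets. A vector field $\theta$ is {\em tangent} to $P$ if $\theta(\ell_G)$ vanishes on $G$ for each facet $G$.
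These are the logarithmic derivations of the arrangement of facet hyperplanes \cite{OT}.

\begin{lemma} \label{lem:tangent}
Let $P$ be $w$-sparse. A polynomial vector field $\theta$ of degree $\leq 2w-2$ is tangent to $P$ if and only if
$\,\int_P {\rm div}(q \theta) \dd x = 0\,$ for all polynomials $q$ of degree $\leq 2w^2-2$.
\end{lemma}

\begin{proof}
By (\ref{eq:stokes}), the condition reads $\sum_G \int_G q \, \theta(\ell_G) = 0$. It holds for tangent fields.
For the converse, put $b = 2w-2$ and fix a facet $G$. Choose a vector $e$ in the sparse basis that is not parallel to $G$.
Let $V$ be the product of the $\ell_H$ over the facets $H \neq G$ that are not parallel to $e$. We take
$$ q \,=\, \partial_e^{\,b+1} \Psi, \qquad \text{where} \quad \Psi \,=\, \ell_G^{\,b+1} \, V^{b+2} \, \theta(\ell_G). $$
Its degree is at most $(b+2)(w-1)+b = 2w^2-2$.

Suppose that a facet $H$ is parallel to $e$. Then $H$ is a union of segments in direction $e$ whose endpoints lie on
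$\{\ell_G V = 0\}$. On each segment, $\Psi$ vanishes to order at least $b+1$ at both ends, and $\theta(\ell_H)$
has degree at most $b$. Integrating by parts $b+1$ times, we get $\int_H q\, \theta(\ell_H) = 0$.
If $H \neq G$ is not parallel to $e$, then $q$ vanishes on $H$, because $V$ divides $q$. What remains is
$$ 0 \,\,=\,\, \int_G q \, \theta(\ell_G) \,\,=\,\, (b+1)! \, (\partial_e \ell_G)^{b+1} \int_G V^{b+2} \, \theta(\ell_G)^2 . $$
Hence $\theta(\ell_G)$ vanishes on $G$.
\end{proof}

\begin{lemma} \label{lem:rank}
Let $P$ be $w$-sparse, and let $T_x \subseteq \RR^d$ be the space of values at $x$ of the tangent fields of degree $\leq 2w-2$.
If $x$ lies on no facet hyperplane then $T_x = \RR^d$. If $x$ lies on exactly one facet hyperplane
then $T_x$ is the linear space parallel to that hyperplane.
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_d$ be the sparse basis, and let $U_j$ be the product of the $\ell_H$ with $\partial_{e_j} \ell_H \neq 0$.
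The fields $U_j e_j$ are tangent, of degree $\leq w \leq 2w-2$. This proves the first claim.
Suppose that $\ell_G$ is the only facet function that vanishes at $x$. Then $T_x$ is parallel to $G$.
Put $a_j = \partial_{e_j} \ell_G$ and assume $a_1 \neq 0$. For $j \geq 2$ consider the field
$$ U_j e_j \quad \text{if } a_j = 0, \qquad \text{or} \qquad
\frac{U_1 U_j}{\ell_G^2} \, (a_1 e_j - a_j e_1) \quad \text{if } a_j \neq 0 . $$
These $d-1$ fields are tangent, of degree $\leq 2w-2$, and linearly independent at $x$.
\end{proof}

We now turn to vertices. The next lemma is stated over an arbitrary field of characteristic zero, for use in Section~\ref{sec6}.
Here the vector fields act on the unknowns $t$, and $\fm = \langle t_1,\ldots,t_d \rangle$.

\begin{lemma} \label{lem:flat}
Let $\LL$ be a field of characteristic zero. Let $x_1,\ldots,x_n$ be distinct nonzero vectors that span $\LL^d$, where
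$n \leq d+k$. Let $F = A/(\ell_1 \cdots \ell_n) \in \LL[[t]]$, where $A$ is a polynomial of degree $\leq k-1$ with $A(0)=1$.
Consider the space of pairs $(\theta,B)$, with $\theta$ a vector field of degree $\leq 2k$ and $B$ a polynomial of degree $\leq 2k-1$,
such that
\begin{equation} \label{eq:truncated}
\theta(F) - B F \,\in\, \fm^{8k}.
\end{equation}
Every such pair satisfies $\theta(F) = BF$, and the vectors $\theta(0)$ span $\LL^d$.
\end{lemma}

\begin{proof}
Multiplying (\ref{eq:truncated}) by the unit $\ell_1 \cdots \ell_n$, we obtain
$$ E \,\,:=\,\, p_0 + \sum_{i=1}^n \frac{p_i}{\ell_i} \,\in\, \fm^{8k},
\qquad \text{where} \quad p_0 = \theta(A) - BA \,\,\text{ and }\,\, p_i = A \,(x_i \cdot \theta). $$
All these numerators have degree at most $3k-1$. Fix $i \geq 1$. Extend $x_i$ to a basis chosen among $x_1,\ldots,x_n$,
and let $e$ be the vector of the dual basis with $x_i \cdot e = 1$. Let $V$ be the product of the $\ell_j$ for which $x_j$ is not in
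the basis, so $\deg V \leq k$. The polynomial
$$ \rho(t) \,=\, (V p_i)\bigl(t + \ell_i(t)\, e\bigr) $$
has degree at most $4k-1$, it is constant along $e$, and it is congruent to $V p_i$ modulo $\ell_i$.
The factors $\ell_j$ of the other basis vectors are constant along $e$. Hence $VE - \rho/\ell_i$ is a polynomial
of degree at most $4k-1$ in the direction $e$. It follows that
$$ \partial_e^{\,4k} (VE) \,\,=\,\, (4k)! \,\, \rho \,/\, \ell_i^{\,4k+1} . $$
The left-hand side lies in $\fm^{4k}$. So $\rho \in \fm^{4k}$, and this forces $\rho = 0$.
Since $\ell_i$ does not divide $V$, it divides $p_i$. This holds for all $i$. Therefore $E$ is a polynomial of degree less than $3k$
in $\fm^{8k}$, and $E=0$.

With $e$ and $V$ as above, the field $\theta = A \,\ell_i V e$ has degree at most $2k$, and $\theta(F)/F$ is a polynomial
of degree at most $2k-1$. We have $\theta(0) = e$. Letting $x_i$ run over a fixed basis gives the last claim.
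\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recovery}]
We first translate the centroid of $P$ to the origin. This is a triangular linear transformation of the moments.
Let $\xi \in \RR^d$ be a Gaussian random vector.

Suppose that $P$ is $w$-sparse. Form the matrix with rows indexed by $J \in \NN^d$, $|J| \leq 2w^2-2$,
with columns indexed by pairs $(I,i)$, $|I| \leq 2w-2$, and with entries
$$ \int \partial_i (x^{I+J}) \dd\mu_P \,\,=\,\, (I_i+J_i) \, m_{I+J-\varepsilon_i}, $$
where $\varepsilon_i$ is the $i$th unit vector. It has size $d^{O(w^2)}$, and it involves moments of order $\leq 2w^2+2w-5$.
By Lemma~\ref{lem:tangent}, its kernel is the space of tangent fields of degree $\leq 2w-2$. Compute a basis, and let
$\Theta(\tau)$ be the matrix with $d$ rows whose columns are the basis fields evaluated at $\tau \xi$.
Almost surely, the line $\RR \xi$ meets all facet hyperplanes, at pairwise distinct points.
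By Lemma~\ref{lem:rank}, these points are given by the real roots of $\det \bigl(\Theta(\tau) \Theta(\tau)^T\bigr)$.
At each root, the left kernel of $\Theta(\tau)$ is spanned by the normal vector of the hyperplane.
This yields all facet hyperplanes, and $P$ is the region that contains the origin.

Suppose next that $P$ has at most $d+k$ vertices. Lemma~\ref{lem:flat} applies to $F_P$.
Condition (\ref{eq:truncated}) is a linear system of size $d^{O(k)}$ whose coefficients are linear in the moments of order $\leq 8k$.
Choose $d$ solutions $(\theta^{(j)},B^{(j)})$ such that the vectors $\theta^{(j)}(0)$ are independent. The equations
\begin{equation} \label{eq:gradient}
\theta^{(j)} \cdot g \,=\, B^{(j)} \qquad (j=1,\ldots,d)
\end{equation}
have an invertible coefficient matrix at $t=0$. Their unique solution is $g = \nabla F_P / F_P$.
We substitute $t = \tau \xi$ and solve (\ref{eq:gradient}) over $\RR(\tau)$. The result is
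$$ g(\tau \xi) \,\,=\,\, \frac{\nabla {\rm Ad}_P}{{\rm Ad}_P}(\tau \xi) \,+\, \sum_{i=1}^n \frac{x_i}{1 - \tau \,\xi \cdot x_i}. $$
No $\ell_i$ divides ${\rm Ad}_P$. Indeed, there is a point $t$ where $\ell_i = 0$ and all other $\ell_j$ are positive, and
${\rm Ad}_P$ is positive there by (\ref{eq:adjoint}). Hence, almost surely, the numbers $\tau_i = 1/(\xi \cdot x_i)$ are finite and distinct,
and they are not roots of ${\rm Ad}_P(\tau \xi)$. They are then exactly the poles of $\xi \cdot g(\tau \xi)$ with
residue $-1$, as all other poles have positive residue. The residue of the vector $g(\tau \xi)$ at $\tau_i$ is $-\tau_i x_i$.
This gives the vertices.

In both cases, the remaining steps are determinants, interpolation and linear algebra for matrices of univariate
polynomials of degree $O(w)$ or $O(k)$. They fit in the stated bounds.
\end{proof}

\section{Step Functions}
\label{sec5}

A {\em simplotope} is a polytope that is affinely isomorphic to a product of simplices. Examples are simplices,
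parallelepipeds and simplicial prisms. A {\em step function} on an affine space is a linear combination of
indicator functions of full-dimensional simplotopes. We identify step functions that agree almost everywhere.
The following theorem allows arbitrary signs and arbitrary overlaps.

\begin{theorem} \label{thm:step}
Let $\varphi = \sum_{a=1}^s c_a {\bf 1}_{P_a}$ be a nonzero step function on $\RR^d$.
Then there is a polynomial $f$ of degree less than $s^4$ with $\int f \varphi \dd x \neq 0$.
\end{theorem}

\begin{corollary}
If two mixtures of at most $s$ uniform distributions on simplotopes in $\RR^d$ have the same moments of order less than $16 s^4$,
then they are the same measure. This applies in particular to the uniform distributions on non-convex polyhedra
that can be dissected into $s$ simplices.
\end{corollary}

The order must grow with $s$. Indeed, some nonzero combination of $s$ disjoint boxes $[a,a+1) \times [0,1]^{d-1}$
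has vanishing moments up to order $s-2$.

We need two facts about simplotopes. The facets come in blocks, one for each factor, and the suitably scaled
affine functions in a block sum to $1$. Pick one {\em top facet} in each block. Then the functions of the other facets form
affine coordinates $y_1,\ldots,y_d$, in which
\begin{equation} \label{eq:simplotope}
P \,=\, \{ \, y \geq 0 \,:\, \text{the coordinates in each block have sum at most } 1 \,\}.
\end{equation}
Second, $P$ is the only bounded region of its arrangement of facet hyperplanes, and no proper subarrangement has a bounded region.
Both facts are inherited from the simplex.

Given affine coordinates $z_1,\ldots,z_d$ on $\RR^d$, we set $L_i = \{z_1 = \cdots = z_i = 0\}$.
The {\em jump} of a step function on $L_{i-1}$ is its limit as $z_i \to 0^+$ minus its limit as $z_i \to 0^-$.
This is a step function on $L_i$. The jump of an indicator function ${\bf 1}_P$ is $\pm {\bf 1}_{P \cap L_i}$ if $L_i$ is a facet hyperplane of $P$,
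and it is zero otherwise. Starting from $\varphi_0 = \varphi$, let $\varphi_i$ be the jump of $\varphi_{i-1}$.

\begin{lemma} \label{lem:flag}
There are coordinates $z$ and an index $j \leq s-1$ such that $\varphi_j = c\, {\bf 1}_K$, where $c \neq 0$ and $K$ is a full-dimensional simplotope in $L_j$.
\end{lemma}

\begin{proof}
Suppose that $\varphi_i \neq 0$ is a combination, with nonzero coefficients, of $s' \geq 2$ distinct simplotopes in $L_i$.
Let $\mathcal{H}$ be the set of hyperplanes in $L_i$ that are facet hyperplanes of all of them.
As the simplotopes are distinct, $\mathcal{H}$ is a proper subarrangement for at least one of them. So $\mathcal{H}$ has no bounded region.
If the jump of $\varphi_i$ were zero along every hyperplane outside $\mathcal{H}$, then $\varphi_i$ would be constant on each region of $\mathcal{H}$.
It has compact support, so it would be zero. We can therefore choose $L_{i+1} \notin \mathcal{H}$ with $\varphi_{i+1} \neq 0$.
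This function involves at most $s'-1$ simplotopes. We repeat until only one is left.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Take $z$, $j$ and $K$ from Lemma~\ref{lem:flag}, and put $L = L_j$. If $j=0$ then $f=1$ works. So we assume $1 \leq j \leq s-1$.
We shall construct $f$ so that $\int f\varphi$ is an integral of $\varphi_j$ against a nonnegative weight.
For $e \in \RR^d$, let $\bar e \in \RR^j$ be the vector of its first $j$ coordinates in the system $z$.

Fix an index $a$. No block of $P_a$ has all its hyperplanes containing $L$. We can thus choose the coordinates (\ref{eq:simplotope})
so that the facet hyperplanes containing $L$ are $y_1=0,\ldots,y_i=0$, for some $i \leq j$.
Let $e_1,\ldots,e_d$ be the coordinate directions of $y$. We define a differential operator $D_a$ and a polynomial $\Omega_a$ as follows.
\begin{itemize}
\item If $i=j$, we call $a$ {\em active}. Then $K_a = P_a \cap L$ is a face that spans $L$.
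We set $D_a = \partial_{e_1} \cdots \partial_{e_j}$ and $\delta_a = |\det(\bar e_1,\ldots,\bar e_j)| > 0$.
We let $\Omega_a$ be the product of the functions of the top facets in the blocks that contain one of $y_1,\ldots,y_j$.
\item If $i<j$, then $\dim L < d-i$, so $\bar e_h \neq 0$ for some $h>i$. We set $D_a = \partial_{e_h}$.
We let $\Omega_a$ be the product of $y_h$ and the function of the top facet in its block.
\end{itemize}
Let $N_a$ be the order of $D_a$, and put $N = \sum_a N_a$ and $\Omega = \prod_a \Omega_a$. Then $N \leq M := s(s-1)$ and $\deg \Omega \leq s^2$.
No factor of $\Omega$ vanishes identically on $L$.

The $j$-fold jump of ${\bf 1}_{P_a}$ is zero unless $L$ spans a face of $P_a$. Since simplotopes are simple polytopes,
this happens only for active $a$. Hence
\begin{equation} \label{eq:jumps}
c \, {\bf 1}_K \,\,=\,\, \varphi_j \,\,=\, \sum_{a \text{ active}} c_a \,\epsilon_a {\bf 1}_{K_a},
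\end{equation}
where $\epsilon_a {\bf 1}_{K_a}$, with $\epsilon_a \in \{0,\pm 1\}$, is the $j$-fold jump of ${\bf 1}_{P_a}$.
In particular, some index is active, and $N \geq j$. Let $Z$ be a form of degree $N-j$ in $z_1,\ldots,z_j$, to be chosen below. We define
$$ f \,\,=\,\, D_1 D_2 \cdots D_s \bigl( Z \, \Omega^M \bigr). $$
Its degree is at most $M \deg \Omega < s^4$.

We have $f = D_a \Phi_a$, where $\Phi_a = \bigl(\prod_{b \neq a} D_b\bigr)(Z \Omega^M)$ is divisible by $\Omega_a^{N_a}$.
If $a$ is not active then $\int_{P_a} f = 0$ by (\ref{eq:stokes}). If $a$ is active then we integrate successively in $y_1,\ldots,y_j$.
The terms from the top facets vanish. The functions $z_1,\ldots,z_j$ are linear combinations of $y_1,\ldots,y_j$, with Jacobian $\pm\delta_a$. So we get
\begin{equation} \label{eq:active}
\int_{P_a} f \dd z \,\,=\,\, (-1)^j \, \delta_a \int_{K_a} \Phi_a \dd z_{j+1} \cdots {\rm d} z_d .
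\end{equation}

On functions of $z_1,\ldots,z_j$, the operator $D_b$ acts as $\pi_b(\partial)$, where $\pi_b(t_1,\ldots,t_j)$ is the product of the
nonzero linear forms $\bar e \cdot t$ over the directions $e$ in $D_b$. Put $\Pi = \prod_b \pi_b$, and put $R_a = \delta_a/\pi_a$ for active $a$.
The order of $\prod_{b \neq a} D_b$ equals the degree of $Z$. Hence the only term of $\Phi_a$ that survives on $L$ is the one in which all derivatives fall on $Z$:
\begin{equation} \label{eq:apolar}
\delta_a \, \Phi_a|_L \,\,=\,\, \langle \,\Pi R_a, Z \,\rangle \cdot \Omega^M|_L .
\end{equation}
Here $\langle S,Z \rangle = S(\partial) Z$ is the apolarity pairing of forms of degree $N-j$.

We claim that the signs $\epsilon_a$ depend linearly on the rational functions $R_a$. They are in fact iterated residues, as in \cite{BV}:
\begin{equation} \label{eq:residue}
\epsilon_a \,\,=\,\, \lim_{t_j \to \infty} \cdots \lim_{t_1 \to \infty} \, t_1 \cdots t_j \, R_a(t).
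\end{equation}
To see this, write $z_1 = \sum_{h \leq j} \alpha_h y_h$, where $\alpha_h$ is the first entry of $\bar e_h$.
If two of the $\alpha_h$ are nonzero, then $t_1 R_a \to 0$ as $t_1 \to \infty$. In this case $L_1$ is not a facet hyperplane of $P_a$, so $\epsilon_a = 0$ as well.
If only one $\alpha_h$ is nonzero, then the jump of ${\bf 1}_{P_a}$ is ${\rm sign}(\alpha_h) {\bf 1}_{P_a \cap L_1}$.
In this case $t_1 R_a$ tends to ${\rm sign}(\alpha_h)$ times the analogous rational function for the facet $P_a \cap L_1$.
Induction on $j$ proves (\ref{eq:residue}).

Multiplication by $\Pi$ is injective and the apolarity pairing is perfect. By (\ref{eq:residue}), we can therefore choose $Z$ with
$\langle \Pi R_a, Z \rangle = \epsilon_a$ for all active $a$. Combining (\ref{eq:jumps}), (\ref{eq:active}) and (\ref{eq:apolar}), we arrive at
$$ \int f \varphi \dd z \,\,=\,\, (-1)^j \, c \int_K \Omega^M \dd z_{j+1} \cdots {\rm d} z_d . $$
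This is nonzero because $M$ is even and $\Omega$ does not vanish identically on $L$.
\end{proof}

\section{Moment Fields and Moment Rings}
\label{sec6}

Fix a combinatorial type $\cP$ of simplicial $d$-polytopes with $n = d+k$ vertices. The realizations of $\cP$ form an open set
in the space of $n \times d$ matrices $X$ with rows $x_1,\ldots,x_n$. By (\ref{eq:adjoint}), each moment is a rational function $m_I(X)$.
Following \cite{KSS}, the {\em moment variety} $\mathcal{M}_{[r]}(\cP)$ is the projective variety parametrized by the $m_I(X)$ with $|I| \leq r$.
The {\em moment ring} $\fM_\cP$ is the $\RR$-subalgebra of $\RR(X)$ generated by all the $m_I(X)$.

\begin{theorem} \label{thm:field}
The variety $\mathcal{M}_{[r]}(\cP)$ has dimension $nd$ for all $r \geq 3k$.
The fraction field of $\fM_\cP$ is generated by the moments of order $\leq 8k$.
Hence the projection $\mathcal{M}_{[r]}(\cP) \dashrightarrow \mathcal{M}_{[8k]}(\cP)$ is birational for all $r \geq 8k$.
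\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}~(c), the moments of order $\leq 3k$ determine a realization up to relabeling.
So the parametrization is finite-to-one on an open subset of $\RR^{n \times d}$. This gives the dimension.

Let $\KK \subseteq \LL = \RR(X)$ be the field generated over $\RR$ by the moments of order $\leq 8k$. We apply Lemma~\ref{lem:flat} to the
generating function $F \in \LL[[t]]$ of the $m_I(X)$. The linear system (\ref{eq:truncated}) is defined over $\KK$, so its solution space has a basis over $\KK$.
We can thus choose the equations (\ref{eq:gradient}) with coefficients in $\KK[t]$. Their matrix is invertible over $\KK[[t]]$,
so the entries of $\nabla F/F$ lie in $\KK[[t]]$. Since $F(0)=1$, we conclude that $F \in \KK[[t]]$.
\end{proof}

Kohn, Shapiro and Sturmfels show that the moment ring of a simplex is the ring of multisymmetric polynomials, which is finitely generated.
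They conjecture that $\fM_\cP$ is finitely generated for every $\cP$ \cite[Section 7]{KSS}. We prove that this fails in all other cases.
The closest earlier result is \cite[Theorem 1.8]{BFS}, which says that the ring of harmonic moments of plane polygons is not generated by finitely many of them.

\begin{theorem} \label{thm:ring}
If $\cP$ is not a simplex then $\fM_\cP$ is not Noetherian. The same holds for the subalgebra of $\RR[X]$ that is generated
by the numerators $\vol(X) \, m_I(X)$.
\end{theorem}

\begin{proof}
Fix a realization $P$. Coning its boundary from an interior point $y$ gives
\begin{equation} \label{eq:cone}
\vol(X) \, F_X \,\,=\,\, \sum_{\rho \text{ facet of } \cP} \frac{\vol(y,\rho)}{\ell_y \prod_{i \in \rho} \ell_i}.
\end{equation}
Here $F_X$ is the generating function of the $m_I(X)$, and $\vol(y,\rho)$ is the signed volume of the simplex with base $\rho$ and apex $y$,
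oriented so as to be positive in our realization. The identity holds on an open set of pairs $(X,y)$, and hence for all of them.
In particular, each $m_I$ is regular wherever $\vol(X) \neq 0$.

The vertices of two adjacent facets of $P$ span a $d$-simplex $\sigma \subset P$. We place the origin in its interior.
Let $S$ be the set of vertices $i$ of $\sigma$ such that $\sigma \backslash \{i\}$ is a facet of $P$. Then $|S| \geq 2$.
Since $P \neq \sigma$, some vertex $v$ of $\sigma$ is not in $S$.
For $z \in {\rm conv}(x_i : i \in S)$ and small $\epsilon$, let $X(z,\epsilon)$ be the matrix obtained by keeping the vertices of $\sigma$
and moving all other vertices of $P$ to the point $y = (1-\epsilon) z + \epsilon x_v$.

We evaluate (\ref{eq:cone}) at this matrix and this point $y$. Only the facets $\sigma \backslash \{i\}$ with $i \in S$ contribute.
Their signed volumes are $\lambda_i \vol(\sigma)$, where the $\lambda_i$ are the barycentric coordinates of $y$ in $\sigma$.
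We have $\sum_{i \in S} \lambda_i \ell_i = (1-\epsilon) \ell_z$. Therefore
$$ \vol\bigl(X(z,\epsilon)\bigr) \,=\, (1-\epsilon)\, \vol(\sigma) \qquad \text{and} \qquad
F_{X(z,\epsilon)} \,\,=\,\, F_\sigma \cdot \frac{\ell_z}{(1-\epsilon) \ell_z + \epsilon \,\ell_v}. $$
At $\epsilon=0$ the moments are those of $\sigma$, whatever $z$ is. So evaluation at $X(z,0)$ is a homomorphism $\fM_\cP \to \RR$
that does not depend on $z$. Let $\fn$ be its kernel. For each $z$, the derivative with respect to $\epsilon$ at $\epsilon = 0$
is a linear functional $\delta_z$ on $\fM_\cP$ that vanishes on $\RR + \fn^2$. Applied to the coefficients of $F_X$, it gives
$$ \delta_z(F_X) \,\,=\,\, F_\sigma \cdot ( 1 - \ell_v/\ell_z ). $$
For distinct points $z$ these series are linearly independent, because they have distinct poles after division by $F_\sigma$.
There are infinitely many $z$, since $|S| \geq 2$. Hence $\fn/\fn^2$ has infinite dimension over $\RR$, and the ideal $\fn$ is not finitely generated.

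For the numerators, the value at $\epsilon = 0$ is again independent of $z$. The derivative of $\vol(X) F_X$ is
$-\vol(\sigma) F_\sigma \ell_v/\ell_z$, and the same argument applies.
\end{proof}

\begin{example}[$d=2, n=4$] \rm
Move the vertex $x_4$ of a quadrilateral to a point $z$ on the diagonal $[x_1,x_3]$. The result is the triangle $x_1x_2x_3$,
and its moments do not record $z$. Their first-order variations do record $z$, and as $z$ varies they span a space of infinite dimension.
\end{example}

\section{Outlook}
\label{sec7}

The bounds in Theorem~\ref{thm:main} have the right order of magnitude, uniformly in the dimension.
We close with four questions that our arguments do not settle.

\medskip\noindent
{\bf Exact Orders.}
For polytopes with at most $d+k$ vertices, the least sufficient order lies between $k+2$ and $3k$. For facets it lies between $k+2$ and $4k+1$.
Is it $k+2$ in both cases? For step functions there is a larger gap, between $s-1$ and $s^4$.

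\medskip\noindent
{\bf Convex Bodies.}
Theorem~\ref{thm:sparse} needs both polytopes to be sparse. Is a $w$-sparse polytope determined among all convex bodies
by its moments up to an order that depends only on $w$?

\medskip\noindent
{\bf Sparse Vertices.}
There is a dual notion of sparsity, in which each coordinate is nonzero on at most $w$ vertices.
It covers cross-polytopes, and the edge polytopes of graphs of bounded degree. Does Theorem~\ref{thm:main}~(c) extend to this class?

\medskip\noindent
{\bf Stability.}
The algorithms in Section~\ref{sec4} assume exact data. Moments of bounded order can be estimated from polynomially many samples.
It would be useful to bound the condition numbers of the two matrices in that section in terms of the geometry of the polytope.

\end{document}
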